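# GAUSSIAN LIMITS AND EFFICIENT ESTIMATION FOR SPACINGS OVER GENERAL MODELS

Claude

*Autonomous unpublished manuscript*

The Hellinger spacing statistic, viewed as a process indexed by the proposed distribution, is shown to be subgaussian for the Hellinger metric. The constant does not depend on the sampling law, the sample size or the order of the spacings. It follows that the statistic has a Gaussian limit uniformly over a family of densities if and only if their square roots form a pregaussian class. The same criterion holds for nearest neighbor cells in $\mathbb R^d$. With spacings taken along a space-filling curve, the maximizer of the statistic is efficient in every regular parametric model, in every dimension, with no smoothness in the observation. It also satisfies a Hellinger oracle inequality governed by Gaussian width.

## 1. Introduction.

Let $X_{(1)}<\dots<X_{(n)}$ be an ordered sample from an unknown law $F$, and let $G$ be a proposed law. The $k$-spacing statistics

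$$\sum_i\phi\big(nG((X_{(i)},X_{(i+k)}])\big) \tag{1.1}$$

measure the fit of $G$ to the sample. Baryshnikov, Penrose and Yukich [4] proved a central limit theorem (CLT) for (1.1) and for its nearest neighbor analog in $\mathbb R^d$. Their theorem concerns one fixed $G$, with both densities bounded away from zero and infinity.

In statistical use $G$ is seldom fixed. The maximum spacing method of Cheng and Amin [7] and Ranneby [20] optimizes (1.1) over a model, and so does a test of a composite hypothesis. One therefore needs the behavior of (1.1) as a process in $G$. The existing normal limit theorems for these estimators, as far as we know them, rest on pointwise differentiability and domination conditions. Such conditions exclude the unbounded likelihoods for which the method was invented.

We treat general models for $\phi(t)=\sqrt t$, which corresponds to the Hellinger distance. The basic result, Theorem 2.1, says that the spacing process has subgaussian increments for the Hellinger metric, for all continuous $F$ and all $n$ and $k$. Ordinary empirical processes do not have this property. There are three main consequences.

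1. The CLT holds uniformly over a model exactly when the root densities are pregaussian (Theorem 2.2). No envelope, bracketing or Donsker condition is involved.
2. If $k\to\infty$ and $k=o(n)$, the maximum spacing estimator is efficient, and Wilks' theorem holds, in every identifiable, continuously Hellinger differentiable model of nonatomic laws with nonsingular information (Theorem 2.3). The sample space is arbitrary. The corresponding statement for maximum likelihood is false.
3. When the model can be resolved at the scale of the spacings, the same estimator satisfies the risk bound of least squares in Gaussian white noise. The bound persists under misspecification (Theorem 2.4).

Two observations drive the proofs. First, the effect of deleting any set of sample points is bounded by a sum of weights whose Euclidean norm is at most a multiple of the Hellinger distance. Second, if the spacings are closed up into a circle, the expected criterion is maximized exactly at $F$ for every $n$, however rough the densities. Since neither observation uses smoothness, both apply along a space-filling curve.

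Section 2 states the results and Section 3 gives applications. The proofs are in Sections 4–6.

## 2. Main results.

### 2.1. Preliminaries.

*Spacings.* Let $\mathbb X$ be a standard Borel space. Fix a Borel injection $\iota$ of $\mathbb X$ into the circle $\mathbb T=[0,1)$, and use it to regard measures on $\mathbb X$ as measures on $\mathbb T$. An *arc* is a connected subset of $\mathbb T$, or its preimage in $\mathbb X$. For $\mathbb X=\mathbb R$, take $\iota$ increasing. For $\mathbb X=\mathbb R^d$, one may map each coordinate increasingly onto $(0,1)$ and interlace the binary digits.

Throughout, $X_1,\dots,X_n$ are i.i.d. with a nonatomic law $F$, and $1\le k<n$. List the sample in cyclic order, with indices modulo $n$, and put $I_i:=(X_{(i)},X_{(i+k)}]$. For a finite measure $G$, define

$$A_n(G):=\frac1n\sum_{i=1}^n\sqrt{\frac{nG(I_i)}k},\qquad Z_n(G):=\sqrt n\,\big(A_n(G)-\mathbb EA_n(G)\big). \tag{2.1}$$

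The functional $A_n$ is concave, and the law of $A_n(F)$ does not depend on $F$.

When $F$ has a density on $\mathbb R^d$, let $C_i$ be the open ball centered at $X_i$ whose radius is the distance to the $k$th nearest neighbor of $X_i$. Define $A_n^*$ and $Z_n^*$ by (2.1) with $C_i$ in place of $I_i$. Then $n\sqrt k A_n^*(G)$ is the statistic $N^g_{n,\phi,k}$ of [4] with $\phi(t)=\sqrt t$.

*Models.* For finite measures $G,G'$ with densities $g,g'$ relative to a measure $\mu$, put

$$H(B):=\int_B(\sqrt g-\sqrt{g'})^2\,d\mu,\qquad h(G,G'):=H(\mathbb X)^{1/2}.$$

The triangle inequality in $L^2(\mu)$ gives

$$\big|\sqrt{G(B)}-\sqrt{G'(B)}\big|\le\sqrt{H(B)}. \tag{2.2}$$

Every point lies in exactly $k$ of the $I_i$, so $|A_n(G)-A_n(G')|\le h(G,G')$.

A *model* $\mathcal G$ is a family of probability measures dominated by a $\sigma$-finite measure $\mu$. It is separable for $h$, so the suprema below are measurable. Let $W$ be the isonormal Gaussian process on $L^2(\mu)$. We call $\mathcal G$ *pregaussian* if it is totally bounded for $h$ and

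$$\omega(r):=\mathbb E\sup_{h(G,G')\le r}|W(\sqrt g)-W(\sqrt{g'})|\to0\qquad\text{as } r\downarrow0.$$

Equivalently, $G\mapsto W(\sqrt g)$ has a tight version in $\ell^\infty(\mathcal G)$.

*Notation.* We write $\mathbb G_n(v):=n^{-1/2}\sum_i(v(X_i)-\int v\,dF)$. Let $\Gamma_k$ be a gamma$(k,1)$ variable and put $\alpha_k:=\mathbb E\sqrt{\Gamma_k/k}$. The constants $C$ and $c$ may change from line to line.

### 2.2. A subgaussian inequality and a uniform CLT.

**THEOREM 2.1.** *For all finite measures $G,G'$ and all $\lambda\in\mathbb R$,*

$$\mathbb E\exp\{\lambda(Z_n(G)-Z_n(G'))\}\le\exp\{10^4\lambda^2h^2(G,G')\}. \tag{2.3}$$

*For every $F$ with a density on $\mathbb R^d$, the same holds for $Z_n^*$, with $10^4$ replaced by a constant depending only on $d$ and $k$.*

We consider three asymptotic settings:

- (a) $Z_n$ with $k$ fixed;
- (b) $Z_n$ with $k\to\infty$ and $k/n\to0$;
- (c) $Z_n^*$ with $k$ fixed, where $F$ has compact convex support on which its density is bounded away from zero and infinity.

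In (a) and (c), put $\alpha:=\alpha_k$ and $\tau^2:=V_{\phi,k}(1)/k-\alpha_k^2/4$. Here $V_{\phi,k}$ is the variance function of [4, (2.9)] for $\phi(t)=\sqrt t$, taken for one-sided intervals in (a) and for balls in (c). For example, $\tau^2=1-5\pi/16$ in (a) with $k=1$. In (b), put $\alpha:=1$ and $\tau:=0$.

**THEOREM 2.2.** *Let $\mathcal G$ be any family of probability measures $G\ll F$, and put $v_G:=\sqrt{dG/dF}$. In each of* (a), (b) *and* (c)*, the process converges in distribution in $\ell^\infty(\mathcal G)$ to a tight limit if and only if $\mathcal G$ is pregaussian. The limit is centered Gaussian with covariance*

$$\frac{\alpha^2}4\operatorname{Cov}_F(v_G,v_{G'})+\tau^2\int v_Gv_{G'}\,dF. \tag{2.4}$$

The condition is much weaker than the Donsker property. Let $F$ be uniform on $[0,1]$. For $j\ge2$, take the $2^j$ laws $(1-j^{-2})F+j^{-2}Q$, where $Q$ is uniform on a dyadic interval of length $2^{-j}$. Each lies within $\sqrt2/j$ of $F$, so a Gaussian union bound shows that the whole family is pregaussian. Yet the likelihood and $\sum_iv_G(X_i)$ are both almost surely unbounded over it.

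### 2.3. Maximum spacing estimation.

Given a model $\mathcal G$, let $\hat G_n$ be any measurable random element of $\mathcal G$ such that

$$A_n(\hat G_n)\ge\sup_{G\in\mathcal G}A_n(G)-n^{-2}.$$

For a parametric model $\{F_\theta:\theta\in\Theta\}$, where $\Theta\subset\mathbb R^p$, we write $\hat G_n=F_{\hat\theta_n}$.

**THEOREM 2.3 (Efficiency).** *Let $F=F_{\theta_0}$, with $\theta_0$ interior to $\Theta$. Assume the following.*

1. *The map $\theta\mapsto\sqrt{f_\theta}\in L^2(\mu)$ is Lipschitz near $\theta_0$ and differentiable at $\theta_0$ with derivative $\frac12s\sqrt{f_{\theta_0}}$. The matrix $\mathcal I:=\int ss^T\,dF$ is nonsingular.*
2. *If $F_{\theta_j}(J)\to F(J)$ uniformly over arcs $J$, then $\theta_j\to\theta_0$.*

*If $k\to\infty$ and $k/n\to0$, then*

$$\sqrt n(\hat\theta_n-\theta_0)=\mathcal I^{-1}\mathbb G_n(s)+o_P(1)\xrightarrow{\mathcal D}N(0,\mathcal I^{-1})$$

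*and $8n(A_n(F_{\hat\theta_n})-A_n(F))\xrightarrow{\mathcal D}\chi^2_p$.*

Condition 1 holds in any continuously Hellinger differentiable model with nonsingular information. Condition 2 is identifiability. For interlaced digits on $\mathbb R^d$, convergence on arcs implies weak convergence, so it suffices that $F_\theta$ tends weakly to $F$ only when $\theta\to\theta_0$.

For example, the theorem covers the location family generated by $c|x|^{-1/2}e^{-|x|^2}$ on $\mathbb R^d$, $d\ge3$, whose likelihood is infinite at every observation.

A statistic computed from the masses $G(I_i)$ cannot see oscillations inside the cells, and a finite sample bound must account for this. Say that $\mathcal G$ is *$(K,b)$-resolved at $G_0\in\mathcal G$ at scale $\delta$* if, for every $G\in\mathcal G$ and every finite partition $\pi$ of $\mathbb T$ into arcs,

$$h^2(G,G_0)\le K\sum_{J\in\pi}\Big[\big(\sqrt{G(J)}-\sqrt{G_0(J)}\big)^2+G_0(J)\mathbf 1\{G_0(J)>\delta\}\Big]+b^2. \tag{2.5}$$

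This is a deterministic property of the model and does not involve $F$. Put

$$\delta_n:=\frac{16(k+\log n)}n,\qquad w(r):=\mathbb E\sup_{G\in\mathcal G:\,h(G,G_0)\le r}W(\sqrt g-\sqrt{g_0}).$$

**THEOREM 2.4 (Oracle inequality).** *Let $\mathcal G$ be $(K,b)$-resolved at $G_0$ at scale $\delta_n$, where $1\le K\le n/(2k)$. Let $\varepsilon>0$ satisfy $w(r)\le\sqrt n\,\varepsilon r$ for all $r\ge\varepsilon$. Then for every nonatomic $F$ and every $x>0$, with probability at least $1-e^{-x}$,*

$$h^2(F,\hat G_n)\le C_K\Big[h^2(F,G_0)+\varepsilon^2+b^2+\frac{1+x}n\Big],$$

*where $C_K$ depends only on $K$.*

**REMARKS.** (i) (*Related work on spacings*) For $d=1$, Shao and Hahn [22] prove consistency of the maximum spacing estimator under weak conditions. Under classical regularity conditions, Ghosh and Jammalamadaka [11] prove asymptotic normality for general $\phi$, including the Hellinger case. Ekström, Mirakhmedov and Jammalamadaka [10] obtain efficiency with spacings of growing order.

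For $d>1$, nearest neighbor balls were used by Bickel and Breiman [6]. Kuljus and Ranneby [14] prove asymptotic normality of the corresponding estimators, centered at the maximizer of the expected criterion. They assume continuous densities with two parameter derivatives, together with domination conditions.

(ii) (*Other universal estimators*) Minimum Hellinger distance estimation is due to Beran [5], who used a kernel density estimate. Failures of maximum likelihood are surveyed by Le Cam [15], whose one-step method gives efficient estimators by a model-specific correction. The $\rho$-estimators of [1, 2], defined by a min-max over pairs of densities, satisfy Hellinger oracle inequalities with no resolution condition; see also [9]. Their complexity term is the supremum of an empirical process. Here it is a Gaussian supremum, and one concave criterion, independent of the model, gives both robustness and efficiency.

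(iii) (*Pregaussian conditions*) Limit theorems beyond Donsker classes are known for certain smoothed or modified empirical processes [17, 19]. Bartl and Mendelson [3] obtain Gaussian-type uniform bounds for mean estimators built from the index class. The statistic (2.1) is not adapted to the class in any way.

(iv) (*Scope*) Theorems 2.3 and 2.4 concern the arcs $I_i$ and $\phi(t)=\sqrt t$. We do not claim them for Euclidean balls or for $\phi=\log$.

## 3. Applications.

### 3.1. Composite goodness of fit.

Put $\hat A_n:=\sup_{G\in\mathcal G}A_n(G)$. Cheng and Stephens [8] observed that estimating finitely many parameters leaves the limit law of Moran's statistic unchanged. For the Hellinger statistic this holds in every pregaussian model.

**COROLLARY 3.1.** *Let $k$ be fixed and let $\mathcal G$ be pregaussian. For every nonatomic $F$,*

$$\hat A_n\xrightarrow{P}\alpha_k\Big(1-\tfrac12\inf_{G\in\mathcal G}h^2(F,G)\Big).$$

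*If $F\in\mathcal G$, then $\sqrt n(\hat A_n-A_n(F))\xrightarrow P0$ and $\sqrt n(\hat A_n-\alpha_k)\xrightarrow{\mathcal D}N(0,\tau^2)$, where $\tau^2>0$ is the constant of case* (a).

Reject the model when $\hat A_n$ falls below a given lower quantile of the known law of $A_n(F)$. This test is valid for every $n$ and asymptotically exact. It is consistent against every nonatomic law outside the Hellinger closure of $\mathcal G$. Its critical value depends on neither the model nor the dimension.

### 3.2. Robustness in regular models.

**COROLLARY 3.2.** *Let $\Theta$ be compact, and let $\theta\mapsto\sqrt{f_\theta}$ be injective and Lipschitz. Suppose that $F_{\theta_0}$ is nonatomic and that condition 1 of Theorem 2.3 holds at $\theta_0$, with $\mathcal I$ computed under $F_{\theta_0}$. There are $C,\delta_0>0$ such that, if $\delta_n\le\delta_0$, then for every nonatomic $F$,*

$$\mathbb Eh^2(F,F_{\hat\theta_n})\le C\big(h^2(F,F_{\theta_0})+n^{-1}\big).$$

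### 3.3. Models with unbounded likelihood.

Say that a model on $\mathbb R$ has *order $q$* if its densities can be chosen with the following property. For any two of them, $g$ and $g'$, and any $c>0$, the line splits into at most $q$ intervals, on each of which $g-cg'$ is either everywhere nonnegative or everywhere nonpositive.

**COROLLARY 3.3.** *There is an absolute constant $C$ such that, for every model of order $q$, every nonatomic $F$ and every $k\le n/8$,*

$$\mathbb Eh^2(F,\hat G_n)\le C\Big[\inf_{G\in\mathcal G}h^2(F,G)+\frac{q(k+\log n)}n\Big].$$

A linear combination of $2m$ normal densities has at most $4m-2$ sign changes [13]. The corollary therefore applies with $q=4m-1$ to mixtures of $m$ normal laws, with no restriction on weights, means or variances. Normal mixtures were a motivating example in [20].

### 3.4. Smooth densities in high dimensions.

Let $\mathbb X=(0,1)^d$ with $d\ge2$, and let $\iota$ be a Borel right inverse of the Hilbert curve. The preimage of an interval of length $t$ then has volume $t$ and diameter at most $Ct^{1/d}$.

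**COROLLARY 3.4.** *Let $\beta>d/2$. Let $\mathcal G$ consist of the densities $g\ge1/L$ whose Hölder norm of order $\beta$ is at most $L$. If $k\le n^{d/(2\beta+d)}$, then for every nonatomic $F$,*

$$\mathbb Eh^2(F,\hat G_n)\le C(d,\beta,L)\Big[\inf_{G\in\mathcal G}h^2(F,G)+n^{-2\beta/(2\beta+d)}\Big].$$

This is the minimax rate, although the densities are very rough along the curve. Rates such as those in Corollaries 3.2–3.4 were already known for other estimators [1, 2]. The new point is that maximum spacing attains them.

## 4. Proof of Theorem 2.1.

We first reduce concentration to a bound on deletions. The argument uses Marton's coupling [16] in a two-sided form; compare Samson [21]. Weights of bounded Euclidean norm go back to Talagrand [24].

**LEMMA 4.1.** *Let $S$ be a measurable function of finite sets, bounded on sets of size $n$. Suppose that for almost every sample $\mathcal X$ there are measurable weights $c_i(\mathcal X)\ge0$ with $\sum_ic_i^2\le\sigma^2$ and*

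$$|S(\mathcal X)-S(\mathcal X\setminus\Lambda)|\le\sum_{i:X_i\in\Lambda}c_i(\mathcal X)\qquad\text{for all }\Lambda\subset\mathcal X. \tag{4.1}$$

*Then $\log\mathbb Ee^{\lambda(S-\mathbb ES)}\le\lambda^2\sigma^2$ for all $\lambda$.*

PROOF. Let $Q$ have density proportional to $e^{\lambda S}$ relative to $F^n$, and let $\kappa$ be its relative entropy. Construct $X\sim F^n$ and $X'\sim Q$ one coordinate at a time. Given the earlier pairs, let $(X_i,X_i')$ be a maximal coupling of $F$ and the conditional law of $X_i'$ given $X'_1,\dots,X'_{i-1}$. Write $q_i$ for the $F$-density of that conditional law.

Given the earlier pairs and $X_i$, the event $X_i\ne X_i'$ has probability $(1-q_i(X_i))_+$. Given the earlier pairs and $X_i'$, it has probability $(1-1/q_i(X_i'))_+$. The conditional law of the future of either sequence depends only on its own past.

Apply (4.1) to both samples, deleting the coordinates where they differ. By Cauchy–Schwarz,

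$$\begin{aligned}|\mathbb E_QS-\mathbb ES|&\le\sum_i\mathbb E\big[c_i(X)(1-q_i(X_i))_++c_i(X')(1-1/q_i(X_i'))_+\big]\\&\le\sqrt2\,\sigma\Big(\sum_i\mathbb E\int\Big[(1-q_i)_+^2+\frac{(q_i-1)_+^2}{q_i}\Big]dF\Big)^{1/2}.\end{aligned}$$

The integrand is at most $2(q_i\log q_i-q_i+1)$. By the chain rule for entropy, the right side is at most $2\sigma\sqrt\kappa$. Hence

$$\log\mathbb Ee^{\lambda(S-\mathbb ES)}=\lambda(\mathbb E_QS-\mathbb ES)-\kappa\le2|\lambda|\sigma\sqrt\kappa-\kappa\le\lambda^2\sigma^2.\qquad\square$$

Fix $G,G'$, and write $a(B):=\sqrt{G(B)}-\sqrt{G'(B)}$ and $h:=h(G,G')$.

### 4.1. Spacings.

For finite $\mathcal X\subset\mathbb T$, let $S(\mathcal X)$ be $k^{-1/2}$ times the sum of $a$ over the $|\mathcal X|$ cyclic $k$-spacings. If $|\mathcal X|\le k$, take each spacing to be the whole circle. For the full sample, $S-\mathbb ES=Z_n(G)-Z_n(G')$.

Lift points and measures periodically to $\mathbb R$. For $x\in\mathcal X$, list the lifted points in increasing order as $(y_j)_{j\in\mathbb Z}$, with $y_0=x$. Put $N(x,\mathcal X):=(y_{-k},y_k]$ if $|\mathcal X|>k$, and $N(x,\mathcal X):=(x-1,x+1]$ otherwise.

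Deleting a point changes $k+1$ spacings. The next lemma shows that their combined change is no larger, up to a constant, than the bound for one of them.

**LEMMA 4.2.** *For $x\in\mathcal X$,*

$$|S(\mathcal X)-S(\mathcal X\setminus\{x\})|\le b(x,\mathcal X):=35\sqrt{H(N(x,\mathcal X))/k}.$$

PROOF. If $|\mathcal X|\le k$, this follows from (2.2). Otherwise write $N=N(x,\mathcal X)$. Deletion replaces the $k+1$ arcs $(y_{-l},y_{k-l}]$, $0\le l\le k$, by the $k$ arcs

$$B_l:=(y_{-l},y_{k+1-l}],\qquad1\le l\le k.$$

Put $\bar G:=G+G'$. Let $l^*$ be the largest $l\in\{1,\dots,k\}$ such that $\bar G((y_{-l},x])\le\bar G((x,y_{k+1-l}])$, with $l^*=0$ if there is none. Let $J_l$ be the leftmost gap of $B_l$ if $l\le l^*$, and its rightmost gap if $l>l^*$. Here a gap is an interval $(y_j,y_{j+1}]$.

The arcs $B_l\setminus J_l$ are $k$ of the $k+1$ original arcs. The remaining original arc contributes at most $\sqrt{H(N)}$. It therefore suffices to prove

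$$\sum|a(B_l)-a(B_l\setminus J_l)|\le17\sqrt{H(N)} \tag{4.2}$$

for each of the two groups $l\le l^*$ and $l>l^*$.

Fix a group and renumber it so that its gaps $J_1,J_2,\dots$ move outward from $x$. Then, for every $j$ in the group,

$$J_1\cup\dots\cup J_j\subset B_j,\qquad\sum_i\bar G(J_i)\le\bar G(B_j). \tag{4.3}$$

The second property holds by the choice of $l^*$: the part of $B_j$ on the other side of $x$ already has that much mass. Thus the numbers $\rho_j:=\bar G(J_j)/\bar G(B_j)$ sum to at most one. Indices with $\bar G(B_j)=0$ contribute nothing and are omitted.

Call $j$ *unbalanced* if one of $G(B_j)$, $G'(B_j)$ exceeds four times the other. If there are such indices, let $m$ be the largest. By concavity and (4.3),

$$0\le\sqrt{G(B_j)}-\sqrt{G(B_j\setminus J_j)}\le\sqrt{G(J_1\cup\dots\cup J_j)}-\sqrt{G(J_1\cup\dots\cup J_{j-1})},$$

and likewise for $G'$. Summing over $j\le m$ shows that the unbalanced indices contribute at most

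$$\sqrt{G(B_m)}+\sqrt{G'(B_m)}\le3|a(B_m)|\le3\sqrt{H(N)}.$$

For a balanced $j$, put $z:=(\sqrt{G(B_j\setminus J_j)},\sqrt{G(J_j)})$, and define $z'$ from $G'$ in the same way. The $j$th term of (4.2) is $|\psi(z)-\psi(z')|$, where $\psi(u):=|u|-u_1$.

On the segment from $z$ to $z'$ we have $u_2^2\le\bar G(J_j)$ and

$$|u|^2\ge\tfrac12\min(|z|^2,|z'|^2)\ge\bar G(B_j)/10.$$

So $|\partial_2\psi|\le\sqrt{10\rho_j}$ and $|\partial_1\psi|\le u_2^2/|u|^2\le10\rho_j$ there. By (2.2), the $j$th term is at most

$$\sqrt{10\rho_jH(J_j)}+10\rho_j\sqrt{H(N)}.$$

By Cauchy–Schwarz these bounds sum to at most $14\sqrt{H(N)}$. This proves (4.2). $\square$

The bound $b(x,\mathcal X)$ can only decrease when points are added to $\mathcal X$. Also, for every finite $\mathcal X$, we have $\sum_xH(N(x,\mathcal X))\le2kh^2$, so $\sum_xb(x,\mathcal X)^2\le(50h)^2$.

Now fix a sample $\mathcal X$ of size $n$ and give it an auxiliary uniformly random order. Let $\mathcal X^x$ consist of $x$ and its predecessors. Delete the points of $\Lambda$ from last to first. When $x$ is deleted, all of $\mathcal X^x$ is still present, so the cost is at most $b(x,\mathcal X^x)$. Averaging over the order gives (4.1) with

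$$c(x):=\frac1n\sum_{m=1}^n\mathbb E[b(x,\mathcal B_m)\mid x\in\mathcal B_m],$$

where $\mathcal B_m$ is a uniform $m$-subset of $\mathcal X$. Since

$$\sum_x\mathbb E[b(x,\mathcal B_m)^2\mid x\in\mathcal B_m]=\frac nm\,\mathbb E\sum_{x\in\mathcal B_m}b(x,\mathcal B_m)^2\le\frac nm(50h)^2,$$

the inequalities of Jensen and Minkowski give

$$\Big(\sum_xc(x)^2\Big)^{1/2}\le\frac{50h}n\sum_{m=1}^n\sqrt{n/m}\le100h.$$

Lemma 4.1 now yields (2.3).

### 4.2. Nearest neighbor cells.

Almost surely all interpoint distances are distinct. For $y\in\mathcal B\subset\mathcal X$, let $C(y,\mathcal B)$ be the open $k$th nearest neighbor ball of $y$ in $\mathcal B$, or $\mathbb R^d$ if $|\mathcal B|\le k$. It contains at most $k-1$ other points of $\mathcal B$. Put $S(\mathcal B):=\sum_{y\in\mathcal B}a(C(y,\mathcal B))$.

Following Stone [23], partition $\mathbb R^d$ into $\gamma=\gamma(d)$ cones of angular diameter less than $\pi/3$. For $z\in\mathbb R^d$, translate the cones to $z$ and order the points of $\mathcal X$ in each cone by distance from $z$, breaking ties by index. If $x$ precedes $y$, then $|x-y|\le|z-y|$. In that case $z\in C(y,\mathcal B)$ implies $x\in C(y,\mathcal B)$. In particular,

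$$\text{each }z\text{ lies in at most }\gamma k\text{ of the balls }C(y,\mathcal B),\ y\in\mathcal B. \tag{4.4}$$

Let $V(y)$ be the set of $z$ for which $y$ is among the first $k$ points of $\mathcal X$ in its cone. Put $t(y):=\sqrt{H(V(y))}$, so that $\sum_yt(y)^2\le\gamma kh^2$. For $y\in\mathcal B:=\mathcal X\setminus\Lambda$, we claim that

$$C(y,\mathcal X)\subset C(y,\mathcal B)\subset V(y)\cup\bigcup_{x\in\Lambda\cap C(y,\mathcal B)}V(x). \tag{4.5}$$

Indeed, let $z\in C(y,\mathcal B)\setminus V(y)$. The first $k$ points in the cone of $y$ precede $y$, so they lie in $C(y,\mathcal B)$. At least one of them, say $x$, must belong to $\Lambda$, and $z\in V(x)$. Taking $\Lambda$ empty also gives $C(y,\mathcal X)\subset V(y)$ for every $y$.

Let $\mathcal N(y)$ be the set of the $k$ nearest neighbors of $y$ in $\mathcal X$. The ball of a surviving point $y$ changes only if $\mathcal N(y)$ meets $\Lambda$. By (2.2), (4.4) and (4.5), condition (4.1) holds with

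$$c(x):=(1+2\gamma k)t(x)+2\sum_{y:\,x\in\mathcal N(y)}t(y).$$

By (4.4) with $k+1$ in place of $k$, the last sum has at most $\gamma(k+1)$ terms. Each $y$ occurs in $k$ such sums. Hence $\sum_xc(x)^2\le C(d,k)h^2$, and Lemma 4.1 completes the proof. $\square$

## 5. Proofs of Theorems 2.2, 2.3 and 2.4.

### 5.1. The expected criterion.

Put $U(x):=F([0,x])$ modulo one. The map $U$ sends $F$ to the uniform law and is injective off an $F$-null set. We identify $L^2(F)$ with $L^2(\mathbb T)$ through $U$, and call a function *smooth* if it is a smooth function of $U$.

Write $U_i:=U(X_{(i)})$, $D_i:=F(I_i)$ and $Y_i:=nD_i/k$. Almost surely, $I_i=U^{-1}((U_i,U_i+D_i])$. Let $I,D,Y$ be these quantities for the spacing that starts at $X_1$. By rotation invariance, $D$ is beta$(k,n-k)$ and independent of $U(X_1)$. Fubini's theorem then gives, for every finite measure $G$,

$$\mathbb E[G(I)\mid D]=D\,G(\mathbb X). \tag{5.1}$$

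The variable $\Gamma_k/k$ is distributed as $Y$ times an independent copy of $\Gamma_n/n$. By Jensen's inequality,

$$\mathbb EY=1,\qquad\mathbb E(Y-1)^2\le\frac1k,\qquad\mathbb E(Y-1)^4\le\frac9{k^2},\qquad\mathbb Ee^{kY/2}\le2^k. \tag{5.2}$$

Put $a_n(G):=\mathbb EA_n(G)=\mathbb E\sqrt{nG(I)/k}$, and define a pseudometric by

$$d_n^2(G,G'):=\frac nk\,\mathbb E\Big[Y^{-1/2}\big(\sqrt{G(I)}-\sqrt{G'(I)}\big)^2\Big].$$

**LEMMA 5.1.** *We have $d_n\le h$. For every probability measure $G$,*

$$a_n(F)-a_n(G)=\tfrac12d_n^2(F,G).$$

PROOF. Apply (2.2), and then (5.1) with the measure $H$, to get $d_n^2\le h^2\,\mathbb E\sqrt Y\le h^2$. Expanding the square and using (5.1) gives $d_n^2(F,G)=2\mathbb E\sqrt Y-2a_n(G)$, and $a_n(F)=\mathbb E\sqrt Y$. $\square$

### 5.2. Chaining and linearization.

We use Talagrand's comparison theorem in the following form [26, Theorems 8.5.5 and 8.6.1]. Let $T$ be a separable subset of a Hilbert space. Let $(\xi_t)_{t\in T}$ have continuous paths and satisfy $\mathbb Ee^{\lambda(\xi_s-\xi_t)}\le e^{L^2\lambda^2\|s-t\|^2}$ for all $s,t,\lambda$. Then for $u\ge0$, with probability at least $1-2e^{-u^2}$,

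$$\sup_{s,t\in T}|\xi_s-\xi_t|\le CL\Big(\mathbb E\sup_TW+u\operatorname{diam}T\Big). \tag{5.3}$$

**LEMMA 5.2.** *If $\mathcal G$ is pregaussian, then*

$$\lim_{r\downarrow0}\sup_n\mathbb E\sup_{h(G,G')\le r}|Z_n(G)-Z_n(G')|=0.$$

*The same holds for $Z_n^*$ with $k$ fixed.*

PROOF. Take an $r$-net of $\mathcal G$ of minimal size $N(r)$. Apply (5.3) in the $r$-ball around each net point, and Theorem 2.1 to pairs of net points within distance $3r$. A union bound shows that the expectation is at most $C(\omega(r)+r\sqrt{\log 2N(r)})$.

Sudakov's inequality, applied in balls of a fixed radius $r'$, gives $\limsup_{r\downarrow0}r\sqrt{\log N(r)}\le C\omega(r')$. Now let $r'\downarrow0$. $\square$

**LEMMA 5.3.** *Let $k\to\infty$ and $k/n\to0$. Let $m_n:\mathbb T\times[0,1]\to\mathbb R$ be uniformly bounded in $C^2$, with $m_n(\cdot,0)=v$. Put*

$$Q_n:=n^{-1/2}\sum_i\sqrt{Y_i}\,m_n(U_i,D_i).$$

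*Then $Q_n-\mathbb EQ_n-\frac12\mathbb G_n(v)\to0$ in $L^1$.*

PROOF. Start the cyclic numbering at $X_{(0)}=X_1$ and lift the $U_i$ to $\mathbb R$. Put

$$\delta:=k/n,\qquad v_n:=m_n(\cdot,\delta),\qquad x_i:=U_0+i/n,\qquad e_i:=U_i-x_i.$$

The sequence $e_i$ has period $n$. It satisfies $\mathbb Ee_i^2\le1/n$ and $Y_i-1=(e_{i+k}-e_i)/\delta$. Write $\approx$ for equality up to an error that is $o(\sqrt n)$ in $L^1$. By (5.2),

$$\sqrt n\,Q_n\approx\sum_i\sqrt{Y_i}\,v_n(U_i)\approx\sum_iv_n(U_i)+\sum_i(\sqrt{Y_i}-1)v_n(x_i),$$

the errors being $O(\sqrt k)$ and $O(\sqrt{n/k})$.

Now use $\sqrt y-1=\frac12(y-1)-\frac12(\sqrt y-1)^2$. For the linear part, summation by parts and Taylor's formula give

$$\sum_i(Y_i-1)v_n(x_i)=\sum_ie_i\frac{v_n(x_i-\delta)-v_n(x_i)}\delta\approx-\sum_ie_iv_n'(x_i)\approx n\int v_n-\sum_iv_n(U_i).$$

The errors here are $O(\delta\sqrt n)$ and $O(1)$.

It remains to treat $R:=\sum_i(\sqrt{Y_i}-1)^2v_n(x_i)$. Its conditional mean given $U_0$ is a constant plus $O(1)$. The one-step spacings are independent of $U_0$ and have a Dirichlet law, so they are negatively associated [12].

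Divide the indices into at most $2k$ classes, in each of which the arcs $I_i$ are disjoint. Split $(\sqrt y-1)^2$ into its increasing and decreasing parts, and $v_n$ into its positive and negative parts. Within each resulting sum, the conditional covariances are nonpositive. By (5.2), the conditional variance of $R$ is therefore at most $Cnk\cdot k^{-2}=o(n)$.

Thus $\sqrt nQ_n\approx\frac12\sum_iv_n(U_i)+\text{const}$. Center both sides and use $\|v_n-v\|_\infty\to0$. $\square$

### 5.3. Proof of Theorem 2.2.

We first prove finite-dimensional convergence, for the finite measures $v^2F$ with $0\le v\in L^2(F)$. By Theorem 2.1, the map $v\mapsto Z_n(v^2F)$ is Lipschitz from $L^2(F)$ into $L^2(P)$, uniformly in $n$, and likewise for $Z_n^*$. It therefore suffices to treat a dense set of $v$. We take $v$ smooth and strictly positive in (a) and (b), and Lipschitz on $\mathbb R^d$ in (c).

In case (b), apply Lemma 5.3 with $m_n(u,t)=(\int_0^1v^2(u+st)\,ds)^{1/2}$. It gives $Z_n(v^2F)=\frac12\mathbb G_n(v)+o_P(1)$.

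For (a) and (c) we use [4, Theorem 2.1] with $g=f$ and $\phi(t)=\sqrt t$. Under the hypothesis of (c), it states that for bounded Borel $v$, the centered version of $\sum_iv(X_i)\sqrt{F(C_i)}$ is asymptotically normal with variance

$$V_{\phi,k}(1)\int v^2dF-\Delta_{\phi,k}(1)^2\Big(\int v\,dF\Big)^2.$$

Here $\Delta_{\phi,k}(1)=(k+1)\mathbb E\sqrt{\Gamma_k}-k\mathbb E\sqrt{\Gamma_{k+1}}=\sqrt k\,\alpha_k/2$. That theorem also covers one-sided cells of a uniform sample on $[0,1]$. These differ from the cyclic spacings in only $k$ terms, which are negligible.

The sums are linear in $v$. After division by $\sqrt k$, the Cramér–Wold device therefore gives joint convergence with covariance (2.4). It remains to compare these sums with our statistic for $G=v^2F$.

In (a), we have $|\sqrt{G(I_i)}-v(U_i)\sqrt{D_i}|\le CD_i^{3/2}$, and the sum of these errors tends to zero in $L^1$.

In (c), let $C_i^+$ be the $(k+1)$th nearest neighbor ball of $X_i$, with radius $R_i$. The $i$th error is at most $CR_i\sqrt{F(C_i^+)}$, both before and after any one other point is deleted. Each deletion affects boundedly many terms, and each term is affected by $k+1$ deletions. By the Efron–Stein inequality and (4.4), the variance of the total error is at most

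$$C\,\mathbb E\sum_iR_i^2F(C_i^+)\le C\,\mathbb E\max_iR_i^2\to0.$$

This proves finite-dimensional convergence in all three cases. If $\mathcal G$ is pregaussian, Lemma 5.2 upgrades it to convergence in $\ell^\infty(\mathcal G)$ [25, Section 1.5].

Conversely, suppose there is a tight limit. It must be centered Gaussian with covariance (2.4). Add to it the tight process $G\mapsto\frac\alpha2\xi\int v_G\,dF$, where $\xi$ is an independent standard normal variable. The sum is tight and has covariance $(\alpha^2/4+\tau^2)\int v_Gv_{G'}\,dF$. Hence $\mathcal G$ is pregaussian. $\square$

### 5.4. Proof of Theorem 2.3.

*Consistency.* For a probability measure $G$ we have $\sum_iG(I_i)=k$, so

$$1-A_n(G)=\frac1{2k}\sum_i\big(\sqrt{G(I_i)}-\sqrt{k/n}\big)^2.$$

For $G=F$ the mean is at most $1/(2k)$. This quantity therefore tends to zero in probability for both $F$ and $\hat G_n$. By Cauchy–Schwarz, so does $k^{-1}\sum_i|\hat G_n(I_i)-F(I_i)|$.

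For an arc $J$, summing over the $I_i$ that meet $J$ gives

$$\hat G_n(J)\le F(J)+2\max_iD_i+k^{-1}\sum_i|\hat G_n(I_i)-F(I_i)|.$$

The same bound applies to the complement of $J$, and $\max_iD_i\to0$ by the Glivenko–Cantelli theorem. Condition 2 now gives $\hat\theta_n\xrightarrow P\theta_0$.

*Local expansion.* Let $v$ be smooth, let $\eta=\eta_n$ be any positive sequence tending to zero, and put $G_{\eta,v}:=(1+\eta v)^2F$. Then $\sqrt{G_{\eta,v}(I_i)}=\sqrt{D_i}\,(1+\eta m_\eta(U_i,D_i))$, where

$$m_\eta(u,t):=\eta^{-1}\Big[\Big(\int_0^1(1+\eta v(u+rt))^2\,dr\Big)^{1/2}-1\Big].$$

For small $\eta$, these functions are uniformly bounded in $C^2$ and satisfy $m_\eta(\cdot,0)=v$. The definition of $d_n$ and Lemma 5.3 give

$$\eta^{-2}d_n^2(F,G_{\eta,v})\to\int v^2dF,\qquad\eta^{-1}\big(Z_n(G_{\eta,v})-Z_n(F)\big)=\tfrac12\mathbb G_n(v)+o_P(1).$$

Let $\theta_n=\theta_0+\eta t_n$ with $t_n\to t$. By condition 1,

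$$h(F_{\theta_n},G_{\eta,v})\le\eta\big(\|\tfrac12t^Ts-v\|_{L^2(F)}+o(1)\big).$$

Let $v$ approach $\frac12t^Ts$, and use $d_n\le h$ and Theorem 2.1. We obtain

$$\eta^{-2}d_n^2(F,F_{\theta_n})\to\tfrac14t^T\mathcal It,\qquad\eta^{-1}\big(Z_n(F_{\theta_n})-Z_n(F)\big)=\tfrac14t^T\mathbb G_n(s)+o_P(1). \tag{5.4}$$

*Rate.* The first limit in (5.4) holds along every subsequence and for every rate $\eta\to0$. By compactness of the unit sphere, there are $c,r_0>0$ such that, for large $n$,

$$d_n^2(F,F_\theta)\ge c|\theta-\theta_0|^2\qquad\text{whenever }|\theta-\theta_0|\le r_0.$$

Decrease $r_0$ so that the Lipschitz condition holds on this ball. Then (5.3), applied in $\mathbb R^p$, gives

$$\mathbb E\sup_{|\theta-\theta_0|\le r}|Z_n(F_\theta)-Z_n(F)|\le Cr,\qquad r\le r_0.$$

By Lemma 5.1 and Markov's inequality, for all large $j$ and $n$,

$$P\big[2^j<\sqrt n|\hat\theta_n-\theta_0|\le2^{j+1},\ |\hat\theta_n-\theta_0|\le r_0\big]\le C2^{-j}.$$

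With consistency, this shows that $\hat t_n:=\sqrt n(\hat\theta_n-\theta_0)$ is $O_P(1)$.

*Conclusion.* Take $\eta=n^{-1/2}$ in (5.4) and use Lemma 5.1. For each $t$,

$$n\big(A_n(F_{\theta_0+t/\sqrt n})-A_n(F)\big)=\tfrac14t^T\mathbb G_n(s)-\tfrac18t^T\mathcal It+o_P(1). \tag{5.5}$$

The expansion is uniform on compact sets. Indeed, the centered part has subgaussian increments of order $|t-t'|$, so it is equicontinuous as in Lemma 5.2. For the mean, note that $t\mapsto\sqrt n\,d_n(F,F_{\theta_0+t/\sqrt n})$ is uniformly Lipschitz.

Compare (5.5) at $\hat t_n$ and at $\tilde t_n:=\mathcal I^{-1}\mathbb G_n(s)$. This gives $(\hat t_n-\tilde t_n)^T\mathcal I(\hat t_n-\tilde t_n)=o_P(1)$. The value of (5.5) at $\hat t_n$ is then $\frac18\mathbb G_n(s)^T\mathcal I^{-1}\mathbb G_n(s)+o_P(1)$. Both assertions follow. $\square$

### 5.5. Proof of Theorem 2.4.

Fix $G\in\mathcal G$. Write $h=h(G,G_0)$, $h_0=h(F,G_0)$ and $a(B)=\sqrt{G(B)}-\sqrt{G_0(B)}$.

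For each starting index $j$, partition the circle into the $\lfloor n/k\rfloor$ arcs $I_j,I_{j+k},\dots$ and one leftover arc, possibly empty. The leftover arc lies in the next $k$-spacing. By (2.2), its value of $a^2$, averaged over $j$, is at most $(k/n)h^2$. Apply (2.5), average over $j$ and take expectations:

$$h^2\le K\Big[\frac nk\mathbb Ea(I)^2+\frac knh^2+\frac{2n}k\mathbb E\big[G_0(I)\mathbf 1\{G_0(I)>\delta_n\}\big]\Big]+b^2.$$

By Cauchy–Schwarz, (5.1) and (5.2),

$$\frac nk\mathbb Ea(I)^2\le d_n(G,G_0)\,h\,(\mathbb EY^{3/2})^{1/2}\le\sqrt2\,d_n(G,G_0)\,h.$$

If $G_0(I)>4D$, then $G_0(I)\le4(\sqrt{G_0(I)}-\sqrt D)^2$. If instead $\delta_n<G_0(I)\le4D$, then $kY>4(k+\log n)$. Using $Y\le4e^{kY/4}$ and (5.2), we get

$$\frac nk\mathbb E\big[G_0(I)\mathbf 1\{G_0(I)>\delta_n\}\big]\le4h_0^2+4\mathbb E\big[Y\mathbf 1\{kY>4(k+\log n)\}\big]\le4h_0^2+\frac{16}n.$$

Since $Kk/n\le\frac12$ and $d_n(G,G_0)\le d_n(F,G)+h_0$, it follows that

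$$h^2(G,G_0)\le16K^2d_n^2(F,G)+CK^2(h_0^2+n^{-1})+4b^2.$$

Put $\zeta(G):=n^{-1/2}(Z_n(G)-Z_n(G_0))$. By Lemma 5.1 and the definition of $\hat G_n$, we have $d_n^2(F,\hat G_n)\le h_0^2+2\zeta(\hat G_n)+2n^{-2}$. Hence

$$h^2(\hat G_n,G_0)\le32K^2\zeta(\hat G_n)+CK^2(h_0^2+n^{-1})+4b^2. \tag{5.6}$$

Let $r^2:=\varepsilon^2+(x+2)/n$. For each $j\ge0$, apply (5.3) in the ball of radius $2^jr$ around $G_0$, with $u^2=2^jnr^2$. The failure probabilities sum to at most $e^{-x}$. Off the exceptional event, $|\zeta|\le C2^{3j/2}r^2$ on the $j$th ball for every $j$. By Young's inequality, for every $\eta>0$ and every $G\in\mathcal G$,

$$|\zeta(G)|\le Cr^{1/2}\big(h(G,G_0)+r\big)^{3/2}\le\eta\,h^2(G,G_0)+C_\eta r^2. \tag{5.7}$$

Take $\eta=1/(64K^2)$, substitute in (5.6), and use $h(F,\hat G_n)\le h_0+h(\hat G_n,G_0)$. $\square$

Note that (5.6) uses only the resolution condition, while (5.7) uses only the width condition. Moreover, (5.7) is valid for families of finite measures.

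## 6. Proofs of the corollaries.

### 6.1. Proof of Corollary 3.1.

Fix $G$. Apply Lebesgue's differentiation theorem to the image of $G$ under $U$. It shows that $G(I)/D$ tends in probability to the $F$-density at $X_1$ of the absolutely continuous part of $G$. The variable $\sqrt{YG(I)/D}$ has second moment one, by (5.1). Also, $Y$ is independent of $X_1$ and converges in law to $\Gamma_k/k$. Hence

$$a_n(G)\to\alpha_k\big(1-\tfrac12h^2(F,G)\big).$$

The convergence is uniform on $\mathcal G$, because $a_n$ is 1-Lipschitz and $\mathcal G$ is totally bounded. Theorem 2.1 and Lemma 5.2 give $\sup_{\mathcal G}|Z_n|=O_P(1)$. This proves the first assertion.

If $F\in\mathcal G$, it follows that $h(F,\hat G_n)\xrightarrow P0$. By Lemmas 5.1 and 5.2,

$$0\le\sqrt n(\hat A_n-A_n(F))\le Z_n(\hat G_n)-Z_n(F)+n^{-3/2}\xrightarrow P0.$$

Since $a_n(F)=\alpha_k/\alpha_n=\alpha_k+O(1/n)$, the normal limit follows from Theorem 2.2.

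For positivity, let $E_i$ be independent standard exponentials. Put $T_j:=(E_{j+1}+\dots+E_{j+k})/k$ and $R_j:=\sqrt{T_j}-\alpha_kT_j/2$. Formula (2.13) of [4] gives $\tau^2=\sum_{|j|<k}\operatorname{Cov}(R_0,R_j)$. Projecting $\sum_jR_j$ onto the individual $E_i$ gives $\tau^2\ge k^2\operatorname{Var}(\mathbb E[R_0\mid E_1])$. This is positive, because $\mathbb E[R_0\mid E_1]$ is a strictly concave function of $E_1$. $\square$

### 6.2. Proof of Corollary 3.2.

Put $G_0:=F_{\theta_0}$. The hypotheses give $h(F_\theta,G_0)\ge c|\theta-\theta_0|$. The Lipschitz condition and the Sudakov–Fernique inequality then give $w(r)\le Cr$. By Theorem 2.4, it suffices to prove (2.5) with $b=0$ for some $K$ and $\delta$, since it then holds for all smaller $\delta$.

Suppose not. For each $j$, choose $\theta_j$ and $\pi_j$ violating (2.5) with $K=j$, $\delta=1/j$ and $b=0$. Put $\nu_j:=(F_{\theta_j}-G_0)/h(F_{\theta_j},G_0)$. Then

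$$\max_{J\in\pi_j}G_0(J)\le2/j,\qquad\sum_{J\in\pi_j}|\nu_j(J)|\le2/\sqrt j.$$

Along a subsequence, $\nu_j$ converges in total variation to a nonzero signed measure $\nu$. If $\theta_j\to\theta_0$, then $\nu=(t^Ts)G_0$ for some $t\ne0$. Otherwise $\nu$ is a positive multiple of some $F_\theta-G_0$. In both cases $\nu(\mathbb X)=0$ and $\nu^-\ll G_0$.

For every arc $B$,

$$\nu(B)\le\sum_{J\in\pi_j}|\nu(J)|+2\max_{J\in\pi_j}\nu^-(J)\to0.$$

Applying this also to the complement of $B$ shows that $\nu$ vanishes on all arcs. This contradicts $\nu\ne0$. $\square$

### 6.3. Proof of Corollary 3.3.

Fix $G_0\in\mathcal G$, and keep the notation of Section 5.5.

*Resolution.* Put $\rho:=g/(g+g_0)$ on $\{g+g_0>0\}$, and let $o_J$ be its oscillation on $J$. Since $(\sqrt g-\sqrt{g_0})^2\le(2\rho-1)^2(g+g_0)$, a decomposition into mean and variance gives

$$\int_J(\sqrt g-\sqrt{g_0})^2d\mu\le2a(J)^2+(G+G_0)(J)\,o_J^2\le4a(J)^2+3G_0(J)\,o_J.$$

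For each $c\in(0,1)$, the function $\rho$ takes values on both sides of $c$ in at most $q$ cells of a partition. Integrating over $c$ gives $\sum_Jo_J\le q$. So (2.5) holds with $K=4$ and $b^2=3q\delta_n$, and (5.6) applies.

*Truncation.* Let $M\ge4$ be an absolute constant, to be chosen. Let $G^\flat$ have density $g^\flat:=\min(g,Mg_0)$, so that $h(G^\flat,G_0)\le h$. There is a union $B$ of at most $q$ intervals with $g\ge Mg_0$ on $B$ and $g=g^\flat$ off $B$. It satisfies

$$G(B)\le4h^2,\qquad F(B)\le2G_0(B)+2h_0^2\le8h^2/M+2h_0^2.$$

Let $n_B$ be the number of observations in $B$. At most $n_B+qk$ of the $I_i$ meet $B$. Since $a_n(G)\ge a_n(G^\flat)$, Cauchy–Schwarz gives

$$\zeta(G)\le\zeta(G^\flat)+2h\sqrt{(n_B+qk)/n}. \tag{6.1}$$

Round the endpoints of $B$ outward to the quantiles of $F$ of orders $j/n$. A Chernoff bound and a union bound over at most $(n+1)^{2q}$ sets show that, with probability at least $1-e^{-x}$,

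$$n_B\le2nF(B)+Cq\log n+x\qquad\text{for all such }B. \tag{6.2}$$

*Width.* The functions $\sqrt{g^\flat/g_0}$ on $\{g_0>0\}$ are bounded by $\sqrt M$. Their subgraphs cannot shatter $q+1$ points, since the two alternating patterns would give a difference $g-g'$ with $q+1$ alternating strict signs.

The entropy bound for VC classes [25, Theorem 2.6.7] shows that their $L^2(G_0)$ entropy at scale $t$ is at most $Cq\log(C/t)$. By Dudley's inequality, the family $\{G^\flat\}$ has $w(r)\le Cr\sqrt{q\log(C/r)}$ for $r\le2$. Thus (5.7) holds for this family with $\varepsilon^2=Cq(\log n)/n$.

Combine (5.7), (6.1) and (6.2), taking $M$ large and $\eta$ small. With probability at least $1-2e^{-x}$, for all $G\in\mathcal G$,

$$\zeta(G)\le\frac{h^2(G,G_0)}{1024}+C\Big[h_0^2+\frac{q(k+\log n)+x}n\Big].$$

Substitute in (5.6), integrate over $x$, and take the infimum over $G_0$. $\square$

### 6.4. Proof of Corollary 3.4.

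We may assume that $n$ is large. The Hellinger entropy of $\mathcal G$ at scale $t$ is $O(t^{-d/\beta})$ [25, Theorem 2.7.1]. By Dudley's inequality, $w(r)\le Cr^{1-d/(2\beta)}$, so we may take $\varepsilon^2=Cn^{-2\beta/(2\beta+d)}$. It remains to prove (2.5) with $K$ constant and $b^2=C\delta$, for small $\delta$.

Put $u:=g-g_0$, so that $h^2\le C\int u^2$. Every cell satisfies $\int_Ju^2\le CG_0(J)$. This accounts for the cells with $G_0(J)>\delta$ and for the cell containing $0\in\mathbb T$. Every other cell has diameter at most $C\delta^{1/d}$, and so

$$\int_Ju^2\le Ca(J)^2+C\delta^{2/d}|J|\sup_{\operatorname{conv}J}|\nabla u|^2. \tag{6.3}$$

Divide the unit cube into cubes $Q$ of side $\ell\in[M\delta^{1/d},2M\delta^{1/d}]$, where $M$ is large. Taylor's formula and the equivalence of norms on polynomials of bounded degree give

$$\sup_Q|\nabla u|^2\le C\Big(\ell^{-d-2}\int_Qu^2+\ell^{2\beta-2}\Big).$$

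The cells in (6.3) whose convex hulls meet a given $Q$ have total volume at most $(3\ell)^d$. The last terms of (6.3) therefore sum to at most $CM^{-2}\int u^2+C_M\delta^{2\beta/d}$.

For $M$ large, the first of these terms is absorbed into the left side. The second is $O(\delta)$, since $2\beta>d$. Finally $\delta_n\le Cn^{-2\beta/(2\beta+d)}$, so Theorem 2.4 gives the result. $\square$
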